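\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ro}{\rho_0}
\newcommand{\nubar}{\bar\nu}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact finite-size scaling and its corrections in a two-step contagion model with multiple seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The susceptible-weakened-infected-recovered model on Erd\H{o}s--R\'enyi networks, started from a finite density of seeds, has a line of hybrid transitions that ends at a continuous transition. Simulations at the end point gave the fluctuation exponents $\gamma\approx1.47$ and $\gamma'\approx1.28$ on its two sides, and the correlation size exponent $\nubar\approx2.13$. Here we prove that $\gamma=\gamma'=4/3$ and $\nubar=2$, and we obtain the scaling functions together with their first two corrections. These decay with the system size $N$ as $N^{-1/10}$ and $N^{-2/15}$. They come from a second scale of the order parameter, on which the epidemic is a Brownian motion with cubic drift. We also find the asymptotic probability of each outbreak size in the critical range. The two peaks of this distribution never merge, and the valley between them has relative height of order $N^{-1/15}$. At the hybrid transition, we prove that the mean time to a large outbreak is $AN^{1/4}-A'N^{1/6}+o(N^{1/6})$ with $A,A'>0$, which settles an open question about its exponent.
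\end{abstract}

\maketitle

\section{Introduction}

Contagion on networks can change abruptly from a limited outbreak to a much larger one when repeated exposures reinforce each other. A minimal description of this effect is the susceptible-weakened-infected-recovered (SWIR) model~\cite{janssen}, in which a contact that fails to infect a node may leave it more vulnerable to the next one. The model has been studied both with a single seed~\cite{single} and with a finite density $\ro$ of seeds~\cite{hasegawa,clk}.

Choi, Lee, and Kahng~\cite{clk} examined the second case on Erd\H{o}s--R\'enyi (ER) networks. From the self-consistency equation they found a hybrid transition with order parameter exponent $\beta=1/2$ for $\ro$ below a value $\rho_c$, and a continuous transition with $\beta=1/3$ at $\rho_c$. They estimated the other exponents by simulation. At $\rho_c$ the estimates differed on the two sides of the transition, and hyperscaling was not quite satisfied on one side. The histogram of the order parameter had two peaks, which were expected to merge in larger systems.

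A later study~\cite{golden} considered the golden time, the number of time steps that precede a large outbreak at the hybrid transition. A heuristic bottleneck argument suggests that its mean grows as $N^{\zeta}$ with $\zeta=1/4$~\cite{zhou,golden}. The measured value was $0.252\pm0.001$, and related models gave values up to $0.28$~\cite{golden,grassberger}. Whether $\zeta=1/4$ asymptotically was left open.

Several analytic results are available for cascades of this kind. Away from a transition the final size is Gaussian~\cite{scalia,amini}. For the core of a random hypergraph, Dembo and Montanari~\cite{dembo} proved that the hybrid transition has a Gaussian window of width $N^{-1/2}$ with a correction of order $N^{-1/6}$. The correction is governed by Brownian motion with parabolic drift~\cite{daniels,groeneboom,jlm}. Ishikawa and Fontanari~\cite{ishikawa} recently derived these scales for Granovetter's threshold model with extensive seeding, along with the scale $N^{-1/4}$ of stalled cascades. These results concern simple or double roots of the self-consistency equation, whereas the root at $\rho_c$ is triple.

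Here we derive one formula for the distribution of the order parameter that holds at both kinds of transition and is accurate beyond the scaling limit. At $\rho_c$ it gives the exact exponents and two corrections to scaling with their amplitudes. We then sharpen it to the probability of a single outbreak size. For $\ro<\rho_c$ we prove that $\zeta=1/4$, and that the next term of the mean golden time is negative and smaller only by a factor of order $N^{-1/12}$.

Section~II defines the model. In Sec.~III we obtain the finite-size form of the self-consistency equation and solve it near a transition. Section~IV presents the results for the two transitions, and Sec.~V discusses them. The longer derivations are in the appendices.

\section{The SWIR model}

Each pair among $N$ nodes is linked independently with probability $z/N$. At the start, $a=\lfloor\ro N\rfloor$ random nodes are infectious ($I$) and the others are susceptible ($S$), where $0<\ro<1$. In one time step, the nodes that are infectious at its beginning contact their neighbors one after another and then recover ($R$). Each contact independently causes the reactions
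\begin{equation}\label{rules}
S+I\xrightarrow{\kappa}2I,\qquad S+I\xrightarrow{\mu}W+I,\qquad W+I\xrightarrow{\eta}2I
\end{equation}
with the indicated probabilities, where $W$ is the weakened state. As in Ref.~\cite{clk}, we set $\mu=\kappa\in(0,1/2)$ and keep $z>0$ and $\eta\in(0,1]$ fixed. The order parameter $m$ is the final fraction of recovered nodes, and its fluctuation is $\chi=N\,\mathrm{Var}(m)$. Averages are over both the network and the dynamics.

We write $L=\ln N$, and $\Ot(b)$ means $O(bL^{C})$ for some constant $C$. A quantity is \emph{negligible} if it decays faster than every power of $N$. An event holds with overwhelming probability (w.o.p.) if its complement has negligible probability. The variable $Z$ is standard normal, with density $\phi$ and distribution function $\Phi$. The process $B$ is an independent two-sided standard Brownian motion with $B(0)=0$.

\section{Self-consistency equation and its solution in finite systems}

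We first express the dynamics through independent variables, by the method of Scalia-Tomba~\cite{scalia} (see also Ref.~\cite{jltv}). Let the infectious nodes take turns $t=1,2,\dots$ in the order in which they make their contacts. The links from a node to the nodes in states $S$ and $W$ are revealed only at its turn. No pair is examined twice, so the nonseed nodes follow independent Markov chains: at each turn, a node is contacted with probability $z/N$ and then reacts according to Eq.~(\ref{rules}). We let these chains run on after the epidemic has stopped, and denote by $Y_v$ the turn at which node $v$ is infected. Until the epidemic stops, the number of infected nodes still waiting for their turn is
\begin{equation}
X(t)=a+\#\{v:Y_v\le t\}-t .
\end{equation}
The order parameter and the number $t_n$ of recovered nodes after $n$ time steps therefore obey the exact relations
\begin{equation}\label{exact}
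Nm=\min\{t:X(t)=0\},\qquad t_{n+1}=t_n+X(t_n),\qquad t_0=0 .
\end{equation}
By the \emph{history} up to turn $t$ we mean the values of those $Y_v$ that do not exceed $t$.

Let $P_R(j)$ be the probability that $j$ contacts infect a node, and let $F(t)=\Pb(Y_v\le t)$. Then $F(t)$ and $N[F(t+1)-F(t)]$ are the averages of $P_R(j)$ and $z[P_R(j+1)-P_R(j)]$ over a binomial variable $j$ with parameters $t$ and $z/N$. Its law is within total variation distance $tz^2/N^2$ of the Poisson law with the same mean~\cite{lecam}. Hence, for $t\le N$,
\begin{equation}\label{poisson}
F(t)=f(t/N)+O(1/N),\qquad N[F(t+1)-F(t)]=f'(t/N)+O(1/N),
\end{equation}
where
\begin{equation}\label{f}
f(m)=1-\frac{\eta-\kappa}{\eta-2\kappa}e^{-2\kappa zm}+\frac{\kappa}{\eta-2\kappa}e^{-\eta zm},
\end{equation}
extended by continuity to $\eta=2\kappa$. This is the distribution function of an exponential time of rate $2\kappa z$ followed, with probability $1/2$, by another of rate $\eta z$. In particular $\partial_\kappa f>0$ for $m>0$. Up to $O(1)$, the mean of $X(t)$ is $NG_\kappa(t/N)$, with
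\begin{equation}
G_\kappa(m)=\ro+(1-\ro)f(m)-m .
\end{equation}
The equation $G_\kappa(m)=0$ is the self-consistency equation of Ref.~\cite{clk}.

We have $G_\kappa(0)>0>G_\kappa(1)$. Counted with multiplicity, $f''$ has at most one zero, so $G_\kappa$ has at most three. We call $\kappa_c$ a transition point if the smallest zero $m_0$ of $G_{\kappa_c}$ in $[0,1]$ has multiplicity $k>1$. This is our only assumption, and it leaves two cases.

i) If $k=2$, there is one further zero $m_u>m_0$. This is the hybrid transition found for $\ro<\rho_c$. We fix $m_*\in(m_0,m_u)$ and call an outbreak \emph{large} if $m\ge m_*$.

ii) If $k=3$, there is no further zero. This is the continuous transition at $\ro=\rho_c$.

In both cases we define positive constants $c$, $g$, and $\sigma$ by
\begin{equation}\label{constants}
G_{\kappa_c}(m_0+y)=c(-y)^k+O(|y|^{k+1}),\qquad g=\partial_\kappa G_{\kappa}(m_0)\big|_{\kappa_c},\qquad \sigma^2=\frac{(m_0-\ro)(1-m_0)}{1-\ro}.
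\end{equation}
The order parameter has an outer scale $\ell$ and an inner scale $\ell_1$:
\begin{equation}
\ell=\Big(\frac{\sigma}{c\sqrt N}\Big)^{1/k},\qquad \ell_1=(c^2N)^{-1/(2k-1)},\qquad \delta=\frac{\ell_1}{\ell},\qquad \eps=\frac{\sqrt\ell}{\sigma}=\delta^{k-1/2}.
\end{equation}
At distance $\ell$ from $m_0$, the drift of $X$ balances the noise accumulated since the start. At distance $\ell_1$, it balances the noise produced within that distance. The scaling variables are
\begin{equation}
U=\frac{m-m_0}{\ell},\qquad x=\frac{g}{\sigma}(\kappa-\kappa_c)\sqrt N .
\end{equation}
Unless stated otherwise, $N\to\infty$ with $x$ in a bounded set, and all estimates are uniform in $x$.

We use two estimates, derived in Appendix~A. First, w.o.p.,
\begin{equation}\label{bern}
\big|X(t)-X(s)-N[G_\kappa(t/N)-G_\kappa(s/N)]\big|\le L\sqrt{t-s}+L^2\qquad(0\le s<t\le N).
\end{equation}
Second, let $\Lambda(u)=X(\lfloor N(m_0+\ell u)\rfloor)/(\sigma\sqrt N)$. One can construct $X$, $Z$, and $B$ together so that w.o.p., for all $u$ with $0\le m_0+\ell u\le1$,
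\begin{equation}\label{coupling}
\Lambda(u)=\Lambda_*(u)+\Ot\big(\ell(1+|u|)^{k+1}\big),\qquad \Lambda_*(u)=x+Z+(-u)^k-\eps B(u).
\end{equation}
Equation~(\ref{bern}) gives $X(t)=NG_{\kappa_c}(t/N)+O(L\sqrt N)$. Moreover, $|G_{\kappa_c}(m)|$ is of order $|m-m_0|^k$ on $[0,m_*]$ for $k=2$ and on $[0,1]$ for $k=3$. Hence w.o.p.\ either $|U|\le L$, or $k=2$ and the outbreak is large.

The solution of Eq.~(\ref{exact}) can now be stated. Uniformly for $|u|\le L$,
\begin{equation}\label{master}
\Pb(U\le u)=\Phi\big(\delta^kM_k(u/\delta)-x\big)+\Ot(\ell),\qquad M_k(w)=\E\sup_{s\le w}\big[B(s)-(-s)^k\big].
\end{equation}
The function $M_k$ contains no parameter of the model.

To prove Eq.~(\ref{master}), note that $X$ decreases by at most one per turn. Thus $U\le u$ if and only if $\Lambda(s)\le0$ for some $s\le u$. For $s<-L$, both $\Lambda$ and $\Lambda_*$ exceed $1$ w.o.p., and on $[-L,L]$ they differ by $\Ot(\ell)$. The infimum of $\Lambda_*$ over $s\le u$ is $x+Z-\Gamma(u)$, where
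\begin{equation}
\Gamma(u)=\sup_{s\le u}\big[\eps B(s)-(-s)^k\big].
\end{equation}
Since $Z$ is independent of $B$ and has a bounded density, $\Pb(U\le u)=\E\,\Phi(\Gamma(u)-x)+\Ot(\ell)$. The variable $\Gamma(u)$ differs from its value at $\eps=0$ by at most
\[
\eps\sup_{|s|\le2L}|B(s)|+\sup_{s\le-2L}\big[\eps B(s)-|s|^k/2\big]^+ ,
\]
so its variance is $\Ot(\eps^2)=\Ot(\ell)$. By Taylor expansion about its mean, $\Gamma(u)$ may therefore be replaced by $\E\,\Gamma(u)$ at a cost $\Ot(\ell)$. Brownian scaling and $\eps\sqrt\delta=\delta^k$ give $\E\,\Gamma(u)=\delta^kM_k(u/\delta)$, which completes the proof.

We also need the deviation of $M_k$ from its noiseless value. For $k=3$ and any $w$, or $k=2$ and $w\le0$, reversing the path at $w$ gives
\begin{equation}\label{D}
D_k(w)\equiv M_k(w)+(-w)^k=\E\sup_{s\ge0}[B(s)-q_w(s)],\qquad q_w(s)=(s-w)^k-(-w)^k .
\end{equation}
In both cases $q_w(s)\ge\max\{s^k/4,\,3|w|^{k-1}s/4\}$. For $k=3$ this follows by completing the square in $q_w(s)/s=s^2-3ws+3w^2$ in either variable. Since $\E\sup_{s\ge0}[B(s)-\lambda s]=1/(2\lambda)$, we obtain
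\begin{equation}\label{Dbound}
0<D_k(w)\le C/(1+|w|^{k-1}).
\end{equation}

\section{Analytic results}

We begin with the limit $N\to\infty$ at fixed $\kappa\ne\kappa_c$ close to $\kappa_c$, taking $\kappa<\kappa_c$ if $k=2$. The smallest zero $m(\kappa)$ of $G_\kappa$ is then simple, and $|m(\kappa)-m_0|\simeq(g|\kappa-\kappa_c|/c)^{1/k}$. By the central limit theorem for the empirical process, $\sqrt N[m-m(\kappa)]$ is asymptotically normal with variance $\sigma_\kappa^2/G_\kappa'(m(\kappa))^2$~\cite{scalia,ishikawa}. Here $\sigma_\kappa$ is $\sigma$ with $m(\kappa)$ in place of $m_0$. The variance converges as well, because $|m-m(\kappa)|\le C\sup_t|X(t)/N-G_\kappa(t/N)|+C/N$, and $\sqrt N$ times this supremum has Gaussian tails~\cite{dkw}. Thus
\begin{equation}\label{chiinf}
\lim_{N\to\infty}\chi\simeq\frac{\sigma^2}{k^2c^{2/k}}\big(g|\kappa-\kappa_c|\big)^{-(2-2/k)}\qquad(\kappa\to\kappa_c).
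\end{equation}

Inside the critical window, the scaling functions are built from
\begin{equation}
Q_j(x)=\int_0^\infty jv^{j-1}\Phi(-v^k-x)\,dv=\E\big[(Z-x)^{j/k};Z>x\big],\qquad j=1,2,\dots
\end{equation}
Since $|U|\le1/\ell$, events of negligible probability do not affect the moments of $U$.

\subsection{When $\ro<\rho_c$}

Here $\ell\propto N^{-1/4}$ and $\delta\propto N^{-1/12}$. For $w>0$, the difference $M_2(\infty)-M_2(w)$ is at most $\E\sup_{s\ge w}[B(s)-s^2]^+$, which decays faster than any power of $w$. We integrate the two tails of Eq.~(\ref{master}) against $jv^{j-1}$. By Eq.~(\ref{Dbound}), the lower tail gives $Q_j(x)+\Ot(\ell)$. By the decay just noted, the range $0<U\le L$ gives $\Ot(\ell)$. Hence
\begin{equation}\label{fold}
\Pb(m<m_*)=\Phi\big(\delta^2M_2(\infty)-x\big)+\Ot(\ell),\qquad \E\big[(-U)^j;m<m_*\big]=Q_j(x)+\Ot(\ell),
\end{equation}
where $M_2(\infty)\approx0.7907$~\cite{jlm}. Equations~(\ref{chiinf}) and (\ref{fold}) confirm the values $\gamma=1$ and $\nubar=2$ proposed in Ref.~\cite{clk}. They are the SWIR counterparts of the results of Refs.~\cite{dembo,ishikawa}.

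We define the golden time $n_c$ as the first $n$ with $t_n\ge m_*N$. Its mean over the samples with a large outbreak is shown in Appendix~B to be
\begin{equation}\label{golden}
\langle n_c\rangle=\frac{N^{1/4}}{\sqrt{c\sigma}\,\Phi(x)}\Big\{\pi\,\E\big[(x+Z)^{-1/2};x+Z>0\big]-\phi(x)J\delta+o(\delta)\Big\}.
\end{equation}
The constant $J$ does not depend on the parameters. It is given by
\begin{equation}\label{J}
J=\int_{-\infty}^{\infty}\E\ln\frac{V(s)}{s^2}\,ds,\qquad V(s)=s^2-B(s)+\sup_{r\in\mathbb R}[B(r)-r^2],
\end{equation}
and it satisfies
\begin{equation}\label{Jbound}
1.45<\frac{\pi}{\sqrt3}\,\E|Z|^{2/3}\le J\le2\pi\sqrt{M_2(\infty)}<5.6 .
\end{equation}
Thus $\zeta=1/4$, which answers the question of Ref.~\cite{golden} for this model. Since $J>0$, the ratio $\langle n_c\rangle/N^{1/4}$ approaches its limit from below, with a deficit of order $N^{-1/12}$. This sign agrees with the excess of the fitted exponent over $1/4$.

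\subsection{When $\ro=\rho_c$}

Here $\ell\propto N^{-1/6}$, $\ell_1\propto N^{-1/5}$, and $\delta\propto N^{-1/30}$. Following Ref.~\cite{clk}, we divide the samples into a lower branch $\mathcal B_-=\{m\le m_0\}$ and an upper branch $\mathcal B_+=\{m>m_0\}$. For $0\le v\le L$, Eq.~(\ref{master}) reads
\begin{align}
\Pb(U\le-v)&=\Phi(-v^3-x)+\delta^3\phi(v^3+x)D_3(-v/\delta)+\Ot(\delta^5),\\
\Pb(U>v)&=\Phi(-v^3+x)-\delta^3\phi(v^3-x)D_3(v/\delta)+\Ot(\delta^5).
\end{align}
We integrate against $jv^{j-1}$ and use $D_3(\pm v/\delta)\le C\min\{1,\delta^2/v^2\}$. For $j\ge2$, the terms containing $D_3$ contribute $\Ot(\delta^5)$. For $j=1$, replacing $\phi(v^3\pm x)$ by $\phi(x)$ costs $\Ot(\delta^5)$. Therefore
\begin{align}
\Pb(\mathcal B_\mp)&=\Phi(\mp x)\pm\phi(x)M_3(0)\,\delta^3+\Ot(\delta^5),\label{m0}\\
\E[|U|;\mathcal B_\mp]&=Q_1(\pm x)\pm\phi(x)K_\mp\,\delta^4+\Ot(\delta^5),\label{m1}\\
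\E[|U|^j;\mathcal B_\mp]&=Q_j(\pm x)+\Ot(\delta^5)\qquad(j\ge2),\label{m2}
\end{align}
where $K_\mp=\int_0^\infty D_3(\mp w)\,dw$. The constants $M_3(0)$ and $K_\mp$ are positive and finite by Eq.~(\ref{Dbound}).

The fluctuations within the two branches thus have the scaling form
\begin{equation}\label{scal}
\chi_\mp=\Big(\frac{\sigma N}{c}\Big)^{2/3}\bigg\{\frac{Q_2(\pm x)}{\Phi(\mp x)}-\frac{Q_1(\pm x)^2}{\Phi(\mp x)^2}+O(N^{-1/10})\bigg\}.
\end{equation}
Together with Eq.~(\ref{chiinf}), and with primes referring to $\kappa>\kappa_c$, this gives
\begin{equation}
\beta=\beta'=1/3,\qquad\gamma=\gamma'=4/3,\qquad\nubar=\nubar'=2 .
\end{equation}
The relation $2\beta+\gamma=\nubar$ holds exactly on both sides, and the leading amplitudes on the two sides are equal.

The corrections distinguish the two branches. Put $A_j=\E|Z|^{j/3}$, so that $A_1\approx0.8575$ and $A_2\approx0.8024$. At $\kappa=\kappa_c$, dividing Eqs.~(\ref{m1}) and (\ref{m2}) by Eq.~(\ref{m0}) yields
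\begin{align}
\frac{\langle|m-m_0|\rangle_\mp}{\ell}&=A_1\mp\sqrt{\frac2\pi}\Big[A_1M_3(0)\delta^3-K_\mp\delta^4\Big]+\Ot(\delta^5),\label{mean}\\
\frac{\chi_\mp}{N\ell^2}&=A_2-A_1^2\pm\sqrt{\frac2\pi}\Big[(2A_1^2-A_2)M_3(0)\delta^3-2A_1K_\mp\delta^4\Big]+\Ot(\delta^5).\label{var}
\end{align}
None of these coefficients vanishes, so the first two corrections are exactly of orders $N^{-1/10}$ and $N^{-2/15}$.

Finally, we consider the histogram of $m$ at the resolution of a single node. Appendix~C shows that $\Psi=M_3'$ exists, is continuous and positive, and satisfies $\Psi(w)=3w^2+O(1+|w|)$. Appendix~D shows that, uniformly over integers $r$ for which $u=(r/N-m_0)/\ell$ stays bounded,
\begin{equation}\label{local}
\Pb(Nm=r)=\frac{1+o(1)}{N\ell}\,\phi(u^3-x)\,\delta^2\,\Psi(u/\delta).
\end{equation}
The error is relative, so the formula also describes the region near $m_0$, where the probability is small.

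On the outer scale the histogram tends to $3u^2\phi(u^3-x)$, the density of $(x+Z)^{1/3}$. A law of this form is known from the critical point of the random-field Curie--Weiss model~\cite{matos}. At $\kappa_c$ it has two peaks, at $u=\pm(2/3)^{1/6}$. Between them lies a valley, whose floor has width of order $N^{-1/5}$ and shape $\Psi$. If $r_{\rm p}$ is the integer nearest to either peak, then
\begin{equation}
\frac{\Pb(Nm=\lfloor Nm_0\rfloor)}{\Pb(Nm=r_{\rm p})}\simeq\Big(\frac e{18}\Big)^{1/3}\Psi(0)\,\delta^2\propto N^{-1/15}.
\end{equation}
Both peaks approach $m_0$ as $N$ grows, but they do not merge, and the valley becomes deeper relative to them.

\section{Summary and discussion}

We have determined the finite-size behavior of the SWIR model with multiple seeds on ER networks beyond the scaling limit. Table~\ref{tab} compares the exponents with the earlier estimates. At $\rho_c$, the exponents on the two sides are equal and hyperscaling holds. The two peaks of the histogram persist, although the transition is continuous. For $\ro<\rho_c$, the golden time exponent is $1/4$.

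The expansions also show why the exponents are hard to measure. For $z=8$ and $\eta=1/2$, Ref.~\cite{clk} gives $\rho_c\approx0.0074776$, $\kappa_c\approx0.108021$, and $m_0\approx0.171405$. At a triple root Eq.~(\ref{f}) implies $c=\kappa_c\eta z^2/3$, so $c\approx1.152$ and $\sigma\approx0.370$. The leading terms at $\kappa_c$ are then $\langle|m-m_0|\rangle_\mp\simeq0.587N^{-1/6}$ and $\chi_\mp\simeq0.0314N^{2/3}$. However, $\delta\approx0.81$ at $N=10^7$, and halving $\delta$ requires multiplying $N$ by $2^{30}$. The inner and outer scales are therefore not separated at the simulated sizes. For the same reason, the truncated series (\ref{mean}) and (\ref{var}) need not reproduce the slopes fitted there.

The derivation of Eq.~(\ref{master}) does not use the special form of $f$. It applies to any rule on ER networks in which the nodes require independent, identically distributed numbers of contacts, provided that $f$ is smooth in $(m,\kappa)$ and Eq.~(\ref{constants}) holds with $k\ge2$ and $c,g,\sigma>0$. The correction $\delta^k$ is then of order $N^{-1/(4k-2)}$. Networks with other degree distributions are not covered, because their infection times are not independent.

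\begin{table}[h]
\caption{Critical exponents, and the relative size of the leading correction to $\chi$ at $\kappa_c$. In Ref.~\cite{clk}, $\beta$ was derived analytically and the other exponents were inferred from simulations.}\label{tab}
\setlength{\tabcolsep}{9pt}
\begin{tabular}{llccccc}
\hline\hline
 & & $\beta$ & $\gamma$ & $\gamma'$ & $\nubar$ & correction\\
\hline
$0<\ro<\rho_c$ & Ref.~\cite{clk} & $1/2$ & $1$ & -- & $2$ & --\\
 & exact & $1/2$ & $1$ & -- & $2$ & $N^{-1/6}$\\
$\ro=\rho_c$ & Ref.~\cite{clk} & $1/3$ & $1.47\pm0.05$ & $1.28\pm0.05$ & $2.13\pm0.1$ & --\\
 & exact & $1/3$ & $4/3$ & $4/3$ & $2$ & $N^{-1/10}$\\
\hline\hline
\end{tabular}
\end{table}

\appendix

\section{Derivation of the Gaussian approximation}

The number of $Y_v$ in $(s,t]$ is binomial with variance $O(t-s)$. By Eq.~(\ref{poisson}), its mean is $N(1-\ro)[f(t/N)-f(s/N)]+O(1)$. Bernstein's inequality shows that Eq.~(\ref{bern}) fails for a given pair $(s,t)$ with probability at most $2e^{-L^2/C}$. The sum over all pairs is negligible.

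For Eq.~(\ref{coupling}) we use the theorem of Koml\'os, Major, and Tusn\'ady~\cite{kmt}. It couples $N'$ independent uniform variables $\omega_i$ to a Brownian bridge $B^\circ$ so that, for an absolute constant $C$ and all $v>0$,
\[
\Pb\Big(\sup_{0\le s\le1}\big|\#\{i:\omega_i\le s\}-N's-\sqrt{N'}B^\circ(s)\big|>C\ln N'+v\Big)\le Ce^{-v/C}.
\]
We take $N'=N-a$ and generate the $Y_v$ by inverting $F$. Then, w.o.p.,
\begin{equation}\label{kmt}
X(t)=NG_\kappa(t/N)+\sqrt{N-a}\,B^\circ(F(t))+O(L^2)\qquad(t\le N).
\end{equation}

Put $s_0=f(m_0)$. Given $B^\circ(s_0)$, the parts of $B^\circ$ on the two sides of $s_0$ are independent bridges, and each is a Brownian motion plus a linear function. Hence there is a two-sided Brownian motion $\widetilde B$, independent of $B^\circ(s_0)$, such that w.o.p.
\[
B^\circ(s_0+r)=B^\circ(s_0)+\widetilde B(r)+O(L|r|).
\]
Let $Z$ be $B^\circ(s_0)$ divided by its standard deviation. Since $(1-\ro)s_0(1-s_0)=\sigma^2+O(N^{-1/2})$, the first term contributes $Z+\Ot(N^{-1/2})$ to $\Lambda(u)$.

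For $t=\lfloor N(m_0+y)\rfloor$ with $y=\ell u$, the increment $r=F(t)-s_0$ satisfies $(1-\ro)r=y+O(y^2+N^{-1/2})$. On bounded intervals, $|\widetilde B(r)-\widetilde B(r')|\le L(|r-r'|+1/N)^{1/2}$ w.o.p. Thus
\[
\widetilde B(r)=\widetilde B\big(y/(1-\ro)\big)+\Ot(|y|+N^{-1/4}),
\]
and $N^{-1/4}=O(\ell)$ because $k\ge2$. Define $B(u)=-\sqrt{(1-\ro)/\ell}\;\widetilde B(\ell u/(1-\ro))$. The remaining terms of the bridge then contribute $-\eps B(u)+\Ot(\ell(1+|u|))$ to $\Lambda(u)$. Finally, Taylor expansion gives
\[
\sqrt N\,G_\kappa(m_0+\ell u)/\sigma=x+(-u)^k+O\big(\ell(1+|u|)^{k+1}\big).
\]
Inserting these three contributions in Eq.~(\ref{kmt}) proves Eq.~(\ref{coupling}).

\section{Derivation of the golden time}

Let $k=2$, so that $\eps\propto N^{-1/8}$. Put $\tau=\sqrt N\ell/\sigma=N^{1/4}/\sqrt{c\sigma}$ and $\theta=N^{-5/24}$. Both $\ell/\theta$ and $\theta/\delta^2$ are of order $N^{-1/24}$. We write
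\[
\Lambda_*(u)=\xi+V_\eps(u),\qquad\xi=x+Z-\Gamma(\infty),\qquad V_\eps(u)=u^2-\eps B(u)+\Gamma(\infty).
\]
The variable $\xi$ is the minimum of $\Lambda_*$ and has density at most $1$. The process $V_\eps(u)$ has the law of $\delta^2V(u/\delta)$. W.o.p., $\Gamma(\infty)\le\delta^2L^2$, and $V_\eps(u)\ge u^2/2$ for $|u|\ge\delta L$. Since $n_c\le N$ in a large outbreak, we may discard events of negligible probability.

\emph{Time steps as an integral.} Consider a large outbreak, and call the turns with $|u|\le1/\eps$ the window. Outside the window and before turn $m_*N$, Eq.~(\ref{bern}) shows that $X$ is of order $Ny^2$, where $y=t/N-m_0$. A range in which $|y|$ changes by a factor of two is thus crossed in $O(1/|y|)$ time steps. The total outside the window is $O(\eps/\ell)=O(\tau\eps)$.

Inside the window $G_\kappa'=O(\eps)$. For a time step that lies in the window and $t_n\le t<t_{n+1}$, Eq.~(\ref{bern}) gives
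\[
X(t)/X(t_n)=1+\Ot\big(X(t_n)^{-1/2}+\eps\big).
\]
In particular $X(t)=\Ot(X(t_n))$, so $X(t_n)$ may be replaced by $X(t)$ in the error. The sum of $1/X(t_n)$ over these $t$ equals one. Summing over $n$, we get
\begin{equation}\label{harm}
n_c=\tau\int_{-1/\eps}^{1/\eps}\Big[1+\Ot\big(X^{-1/2}+\eps\big)\Big]\frac{du}{\Lambda(u)}+O(\tau\eps).
\end{equation}
The two time steps that straddle the ends of the window change both sides by $O(1)$.

\emph{Samples with $\xi\le\theta$.} The minimum of $\Lambda_*$ is attained in the inner range $|u|\le\delta L$. By Eq.~(\ref{coupling}), a large outbreak requires $\xi\ge-\theta$, so the large outbreaks with $\xi\le\theta$ have probability $O(\theta)$. For them, $\Lambda\ge u^2/4$ in the rest of the window, which contributes $\Ot(\tau/\delta)=\Ot(N^{1/3})$ to Eq.~(\ref{harm}).

We show that the sum of $1/X(t)$ over the turns $t<Nm$ in the inner range is also $\Ot(N^{1/3})$ w.o.p. Let $h\le N^{1/3}/L^2$ be a power of two, and suppose that $0<X(t)\le h$ at such a turn. Given the history, the number of infections in the next $h^2$ turns is binomial with vanishing success probability. By Eq.~(\ref{poisson}), its mean is $h^2[1+O(LN^{-1/3})]=h^2+o(h)$. It is at most $h^2-h$ with probability bounded away from zero, by the Poisson limit for bounded $h$ and the normal limit for large $h$. In that event the epidemic stops.

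Applying this at successive such turns spaced at least $h^2$ apart, we see that w.o.p.\ there are at most $h^2L^2$ of them in all. The turns with $h/2<X\le h$ therefore contribute at most $2hL^2$, and the sum over $h$ is $O(N^{1/3})$. Each of the other $O(LN^{2/3})$ turns contributes $O(L^2N^{-1/3})$. Hence the samples with $\xi\le\theta$ contribute $\Ot(\theta N^{1/3})=o(\tau\delta)$ to the mean.

\emph{Samples with $\xi>\theta$.} Equation~(\ref{coupling}) gives $\Lambda/\Lambda_*=1+\Ot(\ell/\Lambda_*+\eps)$ throughout the window, so the outbreak is large. Also $X^{-1/2}=O(\ell/\Lambda_*+\ell)$. The errors containing $\ell/\Lambda_*$ are controlled by
\[
\ell\,\E\Big[\int\frac{du}{\Lambda_*^2};\xi>\theta\Big]\le\ell\int_\theta^\infty\Big(\frac{2\delta L}{v^2}+\frac{C}{v^{3/2}}\Big)dv=\Ot(\delta N^{-1/24}).
\]
We average the main term over $Z$ and introduce
\[
H(w)=\int_0^\infty\frac{\phi(v-x)}{v+w}\,dv .
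\]
For $v\le L$ we have $\phi(v+\theta+\Gamma(\infty)-x)=[1+\Ot(\delta^2)]\phi(v-x)$, and larger $v$ contribute negligibly. Thus
\begin{equation}\label{Hint}
\tau^{-1}\E[n_c;m\ge m_*]=[1+\Ot(\eps)]\int_{-1/\eps}^{1/\eps}\E H\big(\theta+V_\eps(u)\big)\,du+o(\delta).
\end{equation}

With $u^2$ in place of $\theta+V_\eps(u)$, this integral equals $\pi\,\E[(x+Z)^{-1/2};x+Z>0]+O(\eps)$. The two arguments differ by $\Ot(\eps\sqrt{1+|u|})$. Since $|H'(w)|\le w^{-2}$, the range $|u|\ge1$ contributes $\Ot(\eps)$ to the difference of the integrals. Integration by parts gives $H'(w)=-\phi(x)/w+O(\ln(2+1/w))$. The range $|u|\le1$ therefore contributes
\begin{equation}\label{logint}
-\phi(x)\,\delta\int_{-1/\delta}^{1/\delta}\E\ln\frac{\theta/\delta^2+V(s)}{s^2}\,ds+\Ot(\eps).
\end{equation}

\emph{The constant $J$.} Let $T(s)=s^2-B(s)$ for $s\ge0$. By Tanaka's formula and Skorokhod's reflection lemma~\cite{revuz}, there is a Brownian motion $\widehat B$ with
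\[
|T(s)|=\sup_{0\le r\le s}\Big[\int_r^s2v\,\mathrm{sgn}\,T(v)\,dv+\widehat B(s)-\widehat B(r)\Big]\le\sup_{0\le r\le s}\big[s^2-r^2+\widehat B(s)-\widehat B(r)\big].
\]
The right side has the law of $\sup_{0\le r\le s}[T(s)-T(r)]$, which is at most $V(s)$. So $V(s)$ stochastically dominates $|s^2-B(s)|$, and by symmetry the same holds for $s<0$. Together with Jensen's inequality, this gives, for $\theta'\ge0$,
\[
\frac12\,\E\ln\Big|1-\frac{Z^2}{|s|^3}\Big|\le\E\ln\frac{\theta'+V(s)}{s^2}\le\ln\Big(1+\frac{\theta'+M_2(\infty)}{s^2}\Big).
\]
Both bounds are absolutely integrable over $s$, so the integral in Eq.~(\ref{logint}) tends to $J$ by dominated convergence. Integrating the bounds at $\theta'=0$, with $\int_0^\infty\ln|1-s^{-3}|\,ds=\pi/\sqrt3$, yields Eq.~(\ref{Jbound}). Finally, $\Ot(\eps)=o(\delta)$, and $\Pb(m\ge m_*)=\Phi(x)+O(\delta^2)$ by Eq.~(\ref{fold}). Dividing Eq.~(\ref{Hint}) by this probability proves Eq.~(\ref{golden}).

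\section{Derivation of the properties of $\Psi$}

We adapt the Bessel process representation used by Groeneboom~\cite{groeneboom} for parabolic drift. Let $k=3$, write $q=q_w$, and let $\Delta_w$ be the supremum in Eq.~(\ref{D}). Then $\Pb(\Delta_w\le r)$ is the probability that $r+B(s)+q(s)$ stays nonnegative for all $s\ge0$. We split the path at $s=1$, using $q_w(1+s)-q_w(1)=q_{w-1}(s)$, and remove the drift on $[0,1]$ by the Cameron--Martin formula. On $[0,1]$, Brownian motion started at $r$ and killed at zero has density $r/\mathcal R_1$ with respect to the three-dimensional Bessel process $\mathcal R$ started at $r$~\cite{revuz}. Hence $\Pb(\Delta_w\le r)=r\,\Omega(w,r)$, where
\[
\Omega(w,r)=\E\bigg[\frac{\mathbf 1\{\Delta_{w-1}\le\mathcal R_1\}}{\mathcal R_1}\exp\Big(q'(1)\mathcal R_1-q'(0)r-\int_0^1\big(q''\mathcal R_s+\tfrac12q'^2\big)ds\Big)\bigg]
\]
and $\Delta_{w-1}$ is independent of $\mathcal R$.

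We realize $\mathcal R$ for all $r\ge0$ as the distance of one spatial Brownian motion from a point at distance $r$ from its origin. At each $(w,r)$ the integrand is then almost surely continuous. It is locally bounded in mean square, because $1/\mathcal R_1$ has bounded moments of order less than three and the exponential has moments of all orders. So $\Omega$ is continuous and positive, including at $r=0$.

Let $\Theta_h$ be the maximal increase of $B(s)+s^3$ over $[w,w+h]$, measured from $s=w$. It is independent of the path before $w$, so
\[
M_3(w+h)-M_3(w)=\E(\Theta_h-\Delta_w)^+=\int_0^\infty r\,\Omega(w,r)\,\Pb(\Theta_h>r)\,dr .
\]
As $h\to0$, the measure $r\,\Pb(\Theta_h>r)\,dr$ has mass $\E\Theta_h^2/2=h/2+o(h)$ and concentrates at zero. The continuous function $M_3$ thus has the continuous right derivative $\Psi(w)=\Omega(w,0)/2>0$, and so it is continuously differentiable.

For $|w|\ge2$ put $\lambda_\pm=3(|w|\pm1)^2$. Then $\lambda_-s\le q(s)\le\lambda_+s$ on $[0,1]$, and $q(s)\ge\lambda_-+(s-1)/2$ afterwards. A Brownian bridge of unit length from $r$ to $v$ stays positive with probability $1-e^{-2rv}$. A Brownian motion with drift $1/2$ started at $v$ does so with probability $1-e^{-v}$. Comparing the drifts and letting $r\to0$ gives
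\[
\lambda_--1\le\E\big[(Z+\lambda_-)^+\big(1-e^{-(Z+\lambda_-)^+}\big)\big]\le\Psi(w)\le\E(Z+\lambda_+)^+\le\lambda_++1 .
\]
Hence $\Psi(w)=3w^2+O(1+|w|)$. It follows that $\Psi(w+h)/\Psi(w)\to1$ as $h\to0$, uniformly in $w$.

\section{Derivation of the outbreak size distribution at $\rho_c$}

We show that $\Pb(Nm=r)$ is nearly constant over an interval long enough for Eq.~(\ref{master}) to determine its sum. Put
\[
y=\max\{|r/N-m_0|,N^{-1/5}\},\qquad d=\lfloor N^{0.77}\rfloor,\qquad b=\lfloor N^{0.35}y^{-2}\rfloor,\qquad t=r-d .
\]
Since $N^{-1/5}\le y\le CN^{-1/6}$, we have
\begin{equation}\label{small}
yd^{3/2}/N=O(N^{-0.01}),\qquad b/d=O(N^{-0.02}),\qquad by^2/\sqrt d=O(N^{-0.03}).
\end{equation}
Between turns $t$ and $r+b$, $G_\kappa'=O(y^2)$ and $G_\kappa''=O(y)$.

Let $d\le j\le d+b$. We condition on a history up to turn $t$ with $Nm>t$, and on $X(t+j)=0$. Exactly $j-X(t)$ of the $Y_v$ then lie in $(t,t+j]$, and they are independent. By Eq.~(\ref{poisson}), their law differs from the uniform law on this interval by a factor $1+O(\vartheta)$, where $\vartheta=yd/N$. The logarithm of the joint likelihood ratio is a sum of at most $j$ independent terms. Each is $O(\vartheta)$ and has mean $O(\vartheta^2)$ under either law. By Hoeffding's inequality and Eq.~(\ref{small}), the sum is $O(L\vartheta\sqrt d)=o(1)$ w.o.p.\ under both laws. The two laws thus give every event the same probability, up to a factor $1+o(1)$ and a negligible term.

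Under the uniform law, the $j$ increments of $X$ are exchangeable integers, each at least $-1$, with sum $-X(t)$. The ballot theorem~\cite{takacs} states that the partial sums of such a sequence first reach $-X(t)$ at the last step with probability $X(t)/j$. Up to a negligible term, therefore,
\begin{equation}\label{ballot}
\Pb(Nm=t+j)=[1+o(1)]\,\E\Big[\frac{X(t)}{j}\,p_j;\ Nm>t\Big],
\end{equation}
where $p_j$ is the probability that $X(t+j)=0$, given the history.

Now $p_j$ is the probability that a binomial variable equals $j-X(t)$. W.o.p.\ the history satisfies $X(t)=NG_\kappa(t/N)+O(L\sqrt N)$. By Eq.~(\ref{poisson}), each further turn then adds $1+G_\kappa'+\Ot(N^{-1/2})=1+O(y^2)$ to the mean of this variable. The deviation $e_j$ of $j-X(t)$ from the mean thus obeys $e_j=e_d+O(by^2)$, and the variance is $d[1+O(N^{-0.02})]$. If $|e_d|>L\sqrt d$, every $p_j$ is negligible by Bernstein's inequality. Otherwise Stirling's formula and Eq.~(\ref{small}) give
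\[
p_j=[1+o(1)]\,(2\pi d)^{-1/2}\exp(-e_d^2/2d)
\]
uniformly in $j$. Since $j/d\to1$, Eq.~(\ref{ballot}) shows that $\Pb(Nm=r')=[1+o(1)]\,\Pb(Nm=r)$ for $r\le r'\le r+b$, up to a negligible term.

On the other hand, $b/(N\ell_1)\to0$ and $\delta^3M_3(u/\delta)=u^3+O(\delta^3)$. Equation~(\ref{master}), the mean value theorem, and Appendix~C give
\[
\Pb(r<Nm\le r+b)=[1+o(1)]\,\frac{b}{N\ell}\,\phi(u^3-x)\,\delta^2\,\Psi(u/\delta)+\Ot(N^{-1/6}).
\]
The first term is of order $by^2N^{-1/2}$, that is, $N^{-0.15}$, so it dominates the error. Dividing by $b$ proves Eq.~(\ref{local}).

\end{document}
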